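\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title{Non-radial global dynamics above the ground state energy for the combined power-type nonlinear Schr\"odinger equations with energy-critical growth}
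\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove both the radial symmetry and the restriction on the subcritical power from the nine-set theorem of Akahori, Ibrahim, Kikuchi and Nawa. For radial solutions we also remove the restriction to low frequencies. The mass-energy double critical equation is included. The main tool is a virial inequality that needs neither symmetry nor finite variance and remains valid at the energy-critical power.
\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{NLS}\tag{NLS}
i\partial_t\psi+\Delta\psi+|\psi|^{p-1}\psi+|\psi|^{\frac4{d-2}}\psi=0
\end{equation}
on $\R^d\times\R$, under the standing assumption
\begin{equation}\label{range}
d\ge3,\qquad 1+\frac4d\le p<2^*-1,\qquad 2^*:=\frac{2d}{d-2}.
\end{equation}
It is locally well-posed in $H^1$ (see \cite{TVZ}), and its flow conserves the momentum as well as
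\[
\cM(u):=\frac12\|u\|_{L^2}^2,\qquad
\cH(u):=\frac12\|\nabla u\|_{L^2}^2-\frac1{p+1}\|u\|_{L^{p+1}}^{p+1}-\frac1{2^*}\|u\|_{L^{2^*}}^{2^*}.
\]
With $\alpha:=d(p-1)/2\in[2,p+1)$, we also put
\begin{align*}
\cK(u)&:=\|\nabla u\|_{L^2}^2-\frac{\alpha}{p+1}\|u\|_{L^{p+1}}^{p+1}-\|u\|_{L^{2^*}}^{2^*},\\
\cJ(u)&:=\cH(u)-\frac12\cK(u)=\frac{\alpha-2}{2(p+1)}\|u\|_{L^{p+1}}^{p+1}+\frac1d\|u\|_{L^{2^*}}^{2^*}.
\end{align*}
Let $\cH^\ddagger$ and $\cK^\ddagger$ be $\cH$ and $\cK$ without the $L^{p+1}$-term. Let $W$ be the Aubin--Talenti solution of $\Delta W+W^{2^*-1}=0$, and set
\begin{equation}\label{Estar}
E_W:=\cH^\ddagger(W),\qquad E_*:=\frac12\Big(\frac d{d-1}\Big)^{\frac d2}E_W .
\end{equation}
In every dimension, $0.82\,E_W<E_*<E_W$.

We label ground states by their mass. Put $M_*:=\infty$ if $p>1+\frac4d$. If $p=1+\frac4d$, put $M_*:=\cM(U)$, where $U$ is the positive radial solution of $U-\Delta U=U^p$. For $0<M<M_*$, define
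\begin{equation}\label{eM}
e(M):=\inf\{\cH(u)\colon u\in H^1(\R^d),\ \cM(u)=M,\ \cK(u)=0\},
\end{equation}
and let $\cG_M$ be the set of minimizers. These are the normalized ground states studied in \cite{So,WW}. The set $\cG_M$ is non-empty and compact modulo translations, and $0<e(M)<E_W$ (Lemma \ref{var}).

Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{range}. For any $0<M<M_*$ and $\delta>0$ there exists $\varepsilon(M,\delta)>0$ with the following property. Let $\psi$ be a solution to \eqref{NLS} with
\[
\cM(\psi)=M,\qquad \cH(\psi)<e(M)+\varepsilon(M,\delta),
\]
and suppose that at least one of the following holds:
\begin{equation}\label{ab}
{\rm (a)}\ \ \cH(\psi)<E_*;\qquad\qquad {\rm (b)}\ \ \psi\text{ is radial}.
\end{equation}
Then the pair (behavior forward in time, behavior backward in time) of $\psi$ is one of
\begin{center}
\begin{tabular}{lll}
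{\rm (i)} (scattering, scattering), & {\rm (ii)} (blowup, blowup), & {\rm (iii)} (scattering, blowup),\\
{\rm (iv)} (blowup, scattering), & {\rm (v)} (trapped, scattering), & {\rm (vi)} (scattering, trapped),\\
{\rm (vii)} (trapped, blowup), & {\rm (viii)} (blowup, trapped), & {\rm (ix)} (trapped, trapped).
\end{tabular}
\end{center}
In a given time direction, ``blowup'' means that the lifespan is finite. ``Scattering'' means that it is infinite and $e^{-it\Delta}\psi(t)$ converges in $H^1$. ``Trapped'' means that it is infinite and $\dist_{H^1}(\psi(t),\cG_M)<\delta$ for all large $|t|$.
\end{theorem}

The statement can also be given in terms of frequencies. Put $\mathcal S_\omega:=\omega\cM+\cH$ and $m_\omega:=\inf\{\mathcal S_\omega(u)\colon u\ne0,\ \cK(u)=0\}$.

\begin{corollary}\label{cor}
Assume $d\ge3$ and $1+\frac4d<p<2^*-1$, and fix $\delta>0$. For every $\omega>0$ there is a function $\varepsilon_\omega\colon[0,\infty)\to(0,\infty)$ such that the conclusion of Theorem \ref{main} holds for all radial solutions starting from
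\[
\widetilde{PW}_\omega:=\{u\in H^1(\R^d)\colon \mathcal S_\omega(u)<m_\omega+\varepsilon_\omega(\cM(u))\}.
\]
If $m_\omega<E_*$, and in particular for all small $\omega$, it holds for \emph{all} solutions starting from $\widetilde{PW}_\omega$.
\end{corollary}

\begin{remark}
(1) Akahori, Ibrahim, Kikuchi and Nawa \cite[Theorem 1.1]{AIKN} proved Corollary \ref{cor} under three further hypotheses: $\psi$ is radial; $\omega$ is small; and $p\ge3$ if $d=3$, $p>1+\frac4{d-1}$ if $d\ge4$. The remaining powers, the endpoint $p=1+\frac4d$ and high frequencies were left for future work in \cite[Remark 1.2]{AIKN}. At low frequencies $\cG_M$ is their ground state orbit together with its translates (see Section \ref{S3}).

(2) We use neither uniqueness nor non-degeneracy of the ground states.

(3) The theorem does not cover non-radial solutions with $\cH(\psi)\ge E_*$. The constant $E_*$ comes from Lemma \ref{dec}, and we do not claim that it is optimal.

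(4) For non-radial solutions with $d=3$, the scattering part relies on the preprint \cite{SZ}. This is not needed when $\cH(\psi)$ is small, and hence not for the low-frequency part of Corollary \ref{cor} (Remark \ref{small}).
\end{remark}

Let us review related work. The nine-set theory, with its ejection lemma and one-pass theorem, is due to Nakanishi and Schlag. They treated the radial cubic equation on $\R^3$ in \cite{NS1} and the non-radial Klein--Gordon equation in \cite{NS2}; see \cite{NR} for the radial energy-critical Schr\"odinger equation. For \eqref{NLS}, solutions below the ground state were studied in \cite{AIKN2,Luo}, and radial threshold solutions in \cite{HKW}. We know of no earlier classification of non-radial solutions to \eqref{NLS} above the threshold.

The main obstacle is the region $\cK<0$, where the classical virial arguments require finite variance or symmetry \cite{OT}. Very recently, Yang \cite{Y} and Liu and Yang \cite{LY} proved blowup below the ground state without these assumptions, for a single power $1+\frac4d<p\le1+\frac4{d-1}$. They build a virial multiplier from the one-dimensional marginals of $|\psi|^2$, control its time derivative by monotonicity, and apply the Gagliardo--Nirenberg inequality on the slices where a marginal is small. We follow this scheme. One-dimensional marginals, however, do not detect concentration at higher powers \cite[Remark 3.3]{LY}, and the energy-critical term calls for two-dimensional ones.

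There are two new ingredients. The first is a parabolic system which assigns to a measure on $\R^2$ an almost monotone vector field, with divergence at least $\frac12$ where the density is large. Lipschitz fields with prescribed divergence on small sets are familiar in geometric measure theory (see \cite{DMM} and its references); what matters here is how the field depends on the measure. The second ingredient combines these planar fields through a Yosida regularization in Lagrangian coordinates. The resulting multiplier loses at most one of the $d$ directions of dilation where $\psi$ concentrates.

Near the ground states we replace the linearized analysis of \cite{NS1,AIKN} by a variational argument in the spirit of Banica \cite{Ba} and Duyckaerts and Roudenko \cite{DR}. The scattering proof adapts ideas of Dodson and Murphy \cite{DM}, Tao \cite{T}, and Tao, Visan and Zhang \cite{TVZ}.

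Section \ref{S2} contains the variational facts. In Section \ref{S3} we deduce Theorem \ref{main} from three theorems at fixed mass. Sections \ref{S4} and \ref{S5} construct the multiplier. Section \ref{S6} treats solutions which stay away from the ground states. The ejection lemma and the one-pass theorem are proved in Sections \ref{S7} and \ref{S8}. Appendix \ref{SA} states the dispersive results that we quote.

\medskip\noindent
{\bf Notation.}
(i) We write $(\nabla X)_{ij}=\partial_jX_i$. For a square matrix $A$, not necessarily symmetric, $A\ge c$ means $A\xi\cdot\xi\ge c|\xi|^2$ for all $\xi$. Its Euclidean and operator norms are $|A|$ and $\|A\|$. Repeated indices are summed, and $\#$ denotes the push-forward of measures.

\noindent
(ii) For $u\in H^1$, put $\rho:=|u|^2$, $j=j[u]:=2\Im(\bar u\nabla u)$, $v:=j/\rho$ (zero where $\rho=0$), and
\[
\cV(u):=\|v\|_{L^2(\rho)},\qquad G(u):=\frac{2(p-1)}{p+1}|u|^{p+1}+\frac4d|u|^{2^*}.
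\]
Then $4\|\nabla u\|_{L^2}^2=\cV(u)^2+4\|\nabla|u|\|_{L^2}^2$ and $4\cK(u)=4\|\nabla u\|_{L^2}^2-d\int G(u)$.

\noindent
(iii) Let $\psi$ be a solution, and let $X(x,t)$ be a vector field which is Lipschitz in $t$ with values in $C^3_b$. Put
\[
A_X:=\int X\cdot j\,dx,\qquad N_X:=\|X\|_{L^2(\rho)},\qquad D_tX:=\partial_tX+(v\cdot\nabla)X .
\]
The local conservation laws of mass, $\partial_t\rho+\Div j=0$, and of momentum give, for a.e.\ $t$,
\begin{gather}
A_X'=\int\Big\{\rho\,v\cdot D_tX+4\,\partial_kX_l\,\partial_k|\psi|\,\partial_l|\psi|+\nabla\Div X\cdot\nabla\rho-G(\psi)\Div X\Big\}dx,\label{vir}\\
|A_X|\le N_X\cV(\psi),\qquad |N_X'|\le\|D_tX\|_{L^2(\rho)}.\label{AN}
\end{gather}
If $\psi$ has finite variance, these also hold for $X=x$, and then $A_X'=4\cK(\psi)$.

\noindent
(iv) On an interval $I$, we use $W_{q+1}(I):=L_{t,x}^{(d+2)(q-1)/2}$ and
\[
\|u\|_{S^1(I)}:=\|\langle\nabla\rangle u\|_{L^\infty_tL^2_x\cap L^2_tL^{2^*}_x},\qquad
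\|u\|_{N^1(I)}:=\|\langle\nabla\rangle u\|_{L_{t,x}^{2(d+2)/(d+4)}}.
\]
The nonlinearity of \eqref{NLS} is denoted by $F[u]$. For $q\in\{p,2^*-1\}$, H\"older's inequality gives
\begin{equation}\label{nl}
\||u|^{q-1}u\|_{N^1(I)}\lesssim\|u\|_{W_{q+1}(I)}^{q-1}\|u\|_{S^1(I)}.
\end{equation}

\section{Properties of ground states}\label{S2}

From now on $M\in(0,M_*)$ is fixed. Except in Section \ref{S4}, constants may depend on $d$, $p$ and $M$.

Let $0<\cM(u)\le M$ and $u^\lambda:=\lambda^{d/2}u(\lambda\,\cdot)$. The function $\lambda^{-2}\cK(u^\lambda)=\lambda^{-1}\frac d{d\lambda}\cH(u^\lambda)$ has negative derivative and tends to $-\infty$. It is positive for small $\lambda$; when $\alpha=2$ this is the sharp Gagliardo--Nirenberg inequality. So it has a unique zero $\lambda(u)$, and
\[
\cE(u):=\max_{\lambda>0}\cH(u^\lambda)=\cJ(u^{\lambda(u)}),\qquad e(M)=\inf_{\cM(u)=M}\cE(u).
\]
Moreover,
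\begin{equation}\label{mult}
\frac d{d\beta}\cE(\beta u)\Big|_{\beta=1}=-\Big(1-\frac\alpha{p+1}\Big)\|u^{\lambda(u)}\|_{L^{p+1}}^{p+1}<0,
\end{equation}
so that $\cE(u)>e(M)$ if $\cM(u)<M$.

By H\"older's inequality, $\|u\|_{L^{p+1}}^{p+1}\lesssim\|u\|_{L^{2^*}}^\alpha$, where $\alpha<2^*$. Since $\frac1d\|u\|_{L^{2^*}}^{2^*}\le\cH(u)-\frac12\cK(u)$, it follows that
\begin{equation}\label{size}
\|u\|_{H^1}^2+\int G(u)\lesssim1+|\cK(u)|\qquad\text{if }\cM(u)=M,\ \cH(u)\le E_W .
\end{equation}
We shall also use Lions' lemma: on a bounded subset of $H^1$, smallness of $\sup_y\|u\|_{L^2(B(y,1/2))}$ implies smallness of $\|u\|_{L^q}$ for $2<q<2^*$.

The next lemma is essentially known \cite{So,WW}; we include a proof.

\begin{lemma}\label{var}
{\rm (i)} $0<e(M)<E_W$.

\noindent
{\rm (ii)} If $0<\cM(u)\le M$ and $\cK(u)\le0$, then $\cJ(u)\ge e(M)$, with equality only if $u\in\cG_M$.

\noindent
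{\rm (iii)} If $\cM(u)\le M$ and $\cJ(u)\le e(M)-\gamma$ with $\gamma>0$, then $\cK(u)\ge c(\gamma)\|u\|_{L^{2^*}}^{2^*}$, where $c(\gamma)>0$.

\noindent
{\rm (iv)} If $\cM(u_n)=M$, $\cH(u_n)\to e(M)$ and $\cK(u_n)\to0$, then a subsequence converges in $H^1$, after translations, to an element of $\cG_M$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{var}]
(i) If $\cM(u)=M$ and $\cK(u)=0$, the Gagliardo--Nirenberg and Sobolev inequalities give $\|\nabla u\|_{L^2}\gtrsim1$. Hence $\|u\|_{L^{2^*}}\gtrsim1$, and $e(M)>0$.

Next, cut $W$ off smoothly at radius $R\gg1$. The result $W_R$ satisfies $\|W_R\|_{L^2}^2\lesssim R$. Put $u=\ell^{-(d-2)/2}W_R(\cdot/\ell)$, with $\ell\gtrsim R^{-1/2}$ chosen so that $\cM(u)=M$. Both $\|\nabla u\|_{L^2}^2$ and $\|u\|_{L^{2^*}}^{2^*}$ equal $dE_W+O(R^{-1})$, while
\[
\|u\|_{L^{p+1}}^{p+1}\gtrsim\ell^{\,2-(d-2)(p-1)/2}\gg R^{-1}.
\]
Thus $\cE(u)<E_W$ for large $R$.

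(ii) Here $\lambda(u)\le1$, so $\cJ(u)\ge\cE(u)\ge e(M)$. Equality forces $\lambda(u)=1$ and $\cM(u)=M$.

(iii) Let $u\ne0$ and $\lambda=\lambda(u)$. By (ii), $\lambda>1$. Then $e(M)\le\cJ(u^\lambda)\le\lambda^{2^*}(e(M)-\gamma)$, and
$\cK(u)=\cK(u)-\lambda^{-2}\cK(u^\lambda)\ge(\lambda^{2^*-2}-1)\|u\|_{L^{2^*}}^{2^*}$.

(iv) The sequence is bounded by \eqref{size}, and $\cJ(u_n)\to e(M)$. If $\|u_n\|_{L^{p+1}}\to0$, then $\|\nabla u_n\|_{L^2}^2$ and $\|u_n\|_{L^{2^*}}^{2^*}$ both tend to $d\,e(M)\in(0,dE_W)$. This contradicts the sharp Sobolev inequality
\begin{equation}\label{sob}
\|\nabla u\|_{L^2}^2\ge(dE_W)^{2/d}\|u\|_{L^{2^*}}^2 .
\end{equation}
Hence, after translations, a subsequence has a weak limit $\phi\ne0$. By the Brezis--Lieb lemma, $\cM$, $\cK$ and $\cJ$ split asymptotically between $\phi$ and $u_n-\phi$. If $\cK(\phi)>0$, then (ii) gives $\cJ(u_n-\phi)\ge e(M)$ for large $n$, which contradicts $\cJ(\phi)>0$. So $\cK(\phi)\le0$, and (ii) gives $\phi\in\cG_M$. Then $\cM$, $\cK$ and $\cJ$ of $u_n-\phi$ tend to zero, and so does $\|u_n-\phi\|_{H^1}$.
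\end{proof}

We measure closeness to the ground states by the sets
\[
\cN_\kappa:=\{u\in H^1\colon\cM(u)=M,\ |\cH(u)-e(M)|\le\kappa,\ |\cK(u)|\le\kappa\}.
\]
By (iv), $\cG_M$ is non-empty and compact modulo translations, and
\begin{equation}\label{close}
\sup_{u\in\cN_\kappa}\dist_{H^1}(u,\cG_M)\to0\qquad(\kappa\to0).
\end{equation}

\begin{lemma}\label{near}
There exist $\kappa_*\in(0,E_W-e(M))$ and $t_*,R_*,C_0>0$ such that the following hold.

\noindent
{\rm (i)} Solutions with data in $\cN_{\kappa_*}$ exist on $[-t_*,t_*]$, with uniformly bounded $S^1$-norms.

\noindent
{\rm (ii)} If $\cM(u)=M$ and $|\cH(u)-e(M)|\le\min\{\kappa_*,\cK(u)^2\}$, then $\cV(u)\le C_0|\cK(u)|$.

\noindent
{\rm (iii)} Every $u\in\cN_{\kappa_*}$ has a ``center'' $y$ such that $B(y,R_*)$ carries more than half of its mass and, if $|\cH(u)-e(M)|\le\cK(u)^2$,
\begin{equation}\label{tail}
\|u\|_{H^1(|x-y|>R)}^2\lesssim\cK(u)^2+R^{-4}\qquad\text{for all }R>0 .
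\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{near}]
Part (i) follows from \eqref{close}, compactness and Lemma \ref{pert}. In (ii) we may assume $u\in\cN_{\kappa_*}$, by \eqref{size}. So let $u\in\cN_{\kappa_*}$ with $|\cH(u)-e(M)|\le\cK(u)^2$. Then $\lambda(u)=1+O(|\cK(u)|)$, and hence $\cE(u)\le e(M)+C\cK(u)^2$. For any $u'$ with $0<\cM(u')\le M$, and $\lambda=\lambda(u')$, this gives
\begin{equation}\label{comp}
\cH(u^\lambda)-\cH((u')^\lambda)+\{\cE(u')-e(M)\}\lesssim\cK(u)^2 .
\end{equation}
Take $u'=|u|$. The left-hand side is at least $\lambda^2\cV(u)^2/8$, and $\lambda\gtrsim1$ because $\cJ(u^\lambda)\ge e(M)$. This proves (ii).

By \eqref{close}, for small $\kappa_*$ and large $R_*$ every $u\in\cN_{\kappa_*}$ has a point $y$ for which $\|u\|_{H^1(|x-y|>R_*)}$ is as small as we wish. Let $R\ge R_*$. Take cutoffs at scale $R$ with $\chi^2+\tilde\chi^2=1$, $\chi=1$ on $B(y,R)$ and $\chi=0$ outside $B(y,2R)$. We apply \eqref{comp} to $u'=\chi u$, for which $\lambda$ is close to $1$. For $q\in\{p+1,2^*\}$,
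\begin{gather*}
\|\nabla u\|_{L^2}^2-\|\nabla(\chi u)\|_{L^2}^2\ge\|\nabla(\tilde\chi u)\|_{L^2}^2-CR^{-2}\|u\|_{L^2(|x-y|>R)}^2,\\
\int(1-\chi^q)|u|^q\lesssim\|u\|_{L^q(|x-y|>R)}^{q-2}\|\tilde\chi u\|_{H^1}^2\ll\|\tilde\chi u\|_{H^1}^2 .
\end{gather*}
Also $\cE(\chi u)-e(M)\gtrsim\|\tilde\chi u\|_{L^2}^2$, by \eqref{mult}. Therefore
\[
\|u\|_{H^1(|x-y|>2R)}^2\lesssim\cK(u)^2+R^{-2}\|u\|_{L^2(|x-y|>R)}^2 .
\]
Two applications give \eqref{tail} for $R\ge4R_*$, and for smaller $R$ it is trivial.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S3}

We deduce Theorem \ref{main} from the next three results. In each of them, $\psi$ is a solution of mass $M$ with forward lifespan $T_{\max}$.

\begin{theorem}\label{blow}
Let $\kappa>0$. Assume {\rm (a)} or {\rm (b)} in \eqref{ab}, and $\cH(\psi)\le\min\{e(M)+\kappa/4,E_W\}$. If $\cK(\psi(t))\le-\kappa$ on $[0,T_{\max})$, then $T_{\max}<\infty$.
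\end{theorem}

\begin{theorem}\label{scat}
If $\cH(\psi)<E_W$ and $\sup_{0\le t<T_{\max}}\cJ(\psi(t))<e(M)$, then $T_{\max}=\infty$ and $\|\psi\|_{S^1([0,\infty))}<\infty$. In particular, $\psi$ scatters forward in time.
\end{theorem}

\begin{theorem}[One-pass theorem]\label{one}
For every sufficiently small $\kappa_0\in(0,\kappa_*)$ there exists $\kappa_1\in(0,\kappa_0)$ with the following property. Assume that $e(M)<E_*$ or that $\psi$ is radial. Suppose that $\psi(t_1)\in\cN_{\kappa_1}$, and that $t_2$ is the first time after $t_1$ at which $|\cK(\psi)|=\kappa_0$. Then $\psi$ does not return to $\cN_{\kappa_1}$ after $t_2$. Forward in time, it scatters if $\cK(\psi(t_2))>0$ and blows up if $\cK(\psi(t_2))<0$.
\end{theorem}

The first two are proved in Section \ref{S6}, and the third in Section \ref{S8}.

\begin{proof}[Proof of Theorem \ref{main}]
By time reversal it is enough to consider $t\ge0$. Using \eqref{close}, fix $\kappa_0$ so small that $\cN_{\kappa_0}$ lies in the $\delta$-neighborhood of $\cG_M$. Put $\varepsilon(M,\delta):=\kappa_1/4$.

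Suppose first that $\cH(\psi)<e(M)$. Then $\cK(\psi(t))$ never vanishes. If it is positive, then $\cJ(\psi(t))\le\cH(\psi)$ and Theorem \ref{scat} applies. If it is negative, then $\cK(\psi(t))\le2(\cH(\psi)-e(M))$ by Lemma \ref{var} (ii), and Theorem \ref{blow} applies.

Suppose next that $\cH(\psi)\ge e(M)$, so that (a) implies $e(M)<E_*$. If $|\cK(\psi(t))|>\kappa_1$ on $[0,T_{\max})$, then either $\cJ(\psi(t))\le e(M)-\kappa_1/4$ throughout or $\cK(\psi(t))\le-\kappa_1$ throughout, and the same two theorems apply. Otherwise $\psi(t_1)\in\cN_{\kappa_1}$ for some $t_1\ge0$. If $|\cK(\psi)|$ later reaches $\kappa_0$, we use Theorem \ref{one}. If not, $\psi$ remains in $\cN_{\kappa_0}$. It is then global by Lemma \ref{near} (i), and so it is trapped.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $m_\omega\le\omega M+e(M)$ for all $M>0$. So it suffices to take $\varepsilon_\omega(M)\le\varepsilon(M,\delta)$, and in addition $\varepsilon_\omega(M)\le E_*-m_\omega$ when $m_\omega<E_*$. The case $M=0$ is trivial. Finally, for a fixed $u\ne0$ put $u_\omega=\omega^{1/(p-1)}u(\sqrt\omega\,\cdot)$. Then
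\[
m_\omega\le\omega\cM(u_\omega)+\cE(u_\omega)\lesssim\omega^{\frac2{p-1}-\frac{d-2}2}\to0\qquad(\omega\to0).\qedhere
\]
\end{proof}

If $\Phi_\omega$ attains $m_\omega$ and $M=\cM(\Phi_\omega)$, then $e(M)=m_\omega-\omega M$, so every element of $\cG_M$ attains $m_\omega$. For small $\omega$, Propositions 2.1 and 2.4 of \cite{AIKN} therefore give $\cG_M=\{e^{i\theta}\Phi_\omega(\cdot-y)\colon\theta\in\R,\ y\in\R^d\}$.

\section{An almost monotone vector field in the plane}\label{S4}

This section does not involve the equation \eqref{NLS}.

\begin{proposition}\label{plane}
For $0<\eta\le\frac14$ there exists $L=L(\eta)$ with the following property. Let $0<s_0<m$. To each positive measure $\sigma$ on $\R^2$ of mass $m$ one can assign $Z=Z[\sigma]\in C_b^\infty(\R^2;\R^2)$ so that, with an absolute constant $C$:

\noindent
{\rm (i)} $|Z|\le C\sqrt m$, $|\nabla Z|\le C$ and $\nabla Z\ge-\eta$.

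\noindent
{\rm (ii)} If $\sigma$ has a density with $\sqrt\sigma\in H^1$, then
\begin{equation}\label{pl2}
\int_{\{\sigma>2L,\ \Div Z<1/2\}}\sigma\le C\sqrt{s_0}\,\|\nabla\sigma\|_{L^1},\qquad
\int|\nabla^2Z|^2\sigma\le\eta\|\nabla\sqrt\sigma\|_{L^2}^2 .
\end{equation}
{\rm (iii)} Let $\nu$ be a measure of mass $m$ on some measurable space. For measurable maps $\by$ from this space to $\R^2$, put $\mathbf Z(\by):=Z[\by_\#\nu]\circ\by$. Then, for $\bh\in L^2(\nu)$,
\begin{equation}\label{pl3}
\big(\mathbf Z(\by+\bh)-\mathbf Z(\by),\bh\big)_{L^2(\nu)}\ge-2\eta\|\bh\|_{L^2(\nu)}^2 .
\end{equation}
Moreover, $\bh\mapsto Z[(\by+\bh)_\#\nu]$ is Lipschitz from $L^2(\nu)$ to $C^k_b$ for every $k$, with a constant depending on $k,\eta,m,s_0$.
\end{proposition}

The proof occupies the rest of the section. It involves a parameter $\delta>0$, unrelated to that of Theorem \ref{main}, which is small depending only on $\eta$. Implicit constants may depend on $\eta$, but not on $\delta$, $m$, $s_0$ or $\sigma$.

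\subsection{Construction}

For a $2\times2$ matrix $F$ with trace-free part $F^\circ$, and a real number $\lambda$, put
\begin{gather*}
a:=1-\tr F,\qquad n:=(\eta^2+2|F^\circ|^2)^{1/2},\qquad \Psi:=\tr F+2\eta-n-\lambda a^2,\\
P:=\partial_F\Psi=(1+2\lambda a)I-\frac2nF^\circ,\qquad \Gamma:=\{(F,\lambda)\colon a\ge0,\ \lambda\ge0,\ \Psi\ge0\}.
\end{gather*}
Note that $|F^\circ\xi\cdot\xi|\le|F^\circ||\xi|^2/\sqrt2$. On $\Gamma$ we therefore have
\begin{equation}\label{Gam}
n\le2,\qquad a\le2,\qquad\lambda a^2\le2,\qquad F\ge\tfrac12(\tr F-n)\ge-\eta,\qquad P\ge\tfrac18\eta^2+2\lambda a .
\end{equation}
In particular $P$ is invertible on $\Gamma$. There we define
\[
Q:=a^2(P^{T})^{-1},\qquad\theta:=\frac{a^2}{1+\lambda a}\le4 .
\]
Since $|P|\lesssim1+\lambda a$, $|P^{-1}|\lesssim(1+\lambda a)^{-1}$ and $|\partial_FP|\lesssim1+\lambda$, we have on $\Gamma$
\begin{equation}\label{Q}
Q\xi\cdot\xi\gtrsim\theta|\xi|^2,\qquad|Q|+|\partial_\lambda Q|\lesssim\theta,\qquad|\partial_FQ|\lesssim\sqrt\theta .
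\end{equation}
Outside a neighborhood of the compact set $\Gamma\cap\{\lambda\le\log(1+m/s_0)\}$ we modify $Q$, so that it becomes $a^2$ times a $C_c^\infty$ function of $(F,\lambda)$.

For $s_0\le s\le m$, put
\[
\mu:=1+e^{s\Delta}\sigma,\qquad f:=\log\mu,\qquad g:=\nabla f,\qquad\cL:=-\partial_s-\Delta .
\]
Then $0\le f\le\log(1+m/s)$ and $\cL f=-2\Delta f-|g|^2$. We solve, in the direction of decreasing $s$, the parabolic system
\begin{equation}\label{sys}
\cL z=-2\delta\,Q(\nabla z,\delta f)\,g,\qquad z|_{s=m}=0,
\end{equation}
and define $Z[\sigma]:=e^{s_0\Delta}z(s_0)$.

The functions $f$ and $g$ are bounded in every $H^k$, and the nonlinearity is smooth and globally Lipschitz in $\nabla z$. Hence \eqref{sys} has a unique solution on $[s_0,m]$. It belongs to every $H^k$ and depends smoothly on $f$. This justifies the integrations by parts below. From now on, $F=\nabla z$ and $\lambda=\delta f$, so that
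\begin{equation}\label{LF}
\cL F_{ij}=-2\delta\,\partial_j(Qg)_i .
\end{equation}

\subsection{Invariant region}

\begin{lemma}\label{inv}
We have $(F,\lambda)\in\Gamma$ on $[s_0,m]\times\R^2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{inv}]
Since $Q$ contains the factor $a^2$, the identity $\cL a=2\delta\Div(Qg)$ is a homogeneous linear equation for $a$ with bounded coefficients. So $a\ge0$ by the maximum principle.

At $s=m$ we have $\Psi\ge\eta-\delta\ge\eta/2$. By continuity and the maximum principle, it now suffices to show that $\cL\Psi\ge0$ as long as $(F,\lambda)\in\Gamma$. Since $P^TQ=a^2I$, we get from \eqref{LF}
\[
P_{ij}\cL F_{ij}=-2\delta\Div(a^2g)+2\delta(\partial_jP_{ij})(Qg)_i .
\]
The chain rule gives
\begin{align*}
\cL\Psi&=P_{ij}\cL F_{ij}-\delta a^2\cL f+n''(\partial_lF^\circ,\partial_lF^\circ)+2\lambda|\nabla a|^2+4\delta a\nabla a\cdot g\\
&=\delta a^2|g|^2+n''(\partial_lF^\circ,\partial_lF^\circ)+2\lambda|\nabla a|^2+2\delta(\partial_jP_{ij})(Qg)_i .
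\end{align*}
The Hessian of $n$ with respect to $F^\circ$ satisfies $n''\ge2\eta^2n^{-3}\ge\eta^2/4$. Also $|\nabla P|\lesssim\delta|g|+\lambda|\nabla a|+|\nabla F^\circ|$ and $(1+\lambda)\theta^2\lesssim a^2$. By Young's inequality, the modulus of the last term is at most
\[
\tfrac18\eta^2|\nabla F^\circ|^2+\lambda|\nabla a|^2+C\delta^2a^2|g|^2 .
\]
Hence $\cL\Psi\ge0$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of {\rm (i)} in Proposition \ref{plane}]
The bounds on $\nabla Z=e^{s_0\Delta}F(s_0)$ follow from \eqref{Gam}. H\"older's inequality gives
\[
|\nabla e^{s\Delta}\sigma|\le Cs^{-1/2}(e^{s\Delta}\sigma)^{3/4}(m/s)^{1/4},
\]
so $|g|\le Cm^{1/4}s^{-3/4}$. For small $\delta$ we have $2\delta|Q|\le1$, and Duhamel's formula yields $|z|\le C\sqrt m$.
\end{proof}

\subsection{Weighted energy estimates}

For a scalar function $h$ we have $-\frac d{ds}\int\mu h=\int\mu\,\cL h$. Next, let $J$ be a vector solution of the heat equation and $V:=J/\mu$. Then $(\partial_s-\Delta)(\mu V_iV_j)=-2\mu\nabla V_i\cdot\nabla V_j$, and therefore
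\begin{equation}\label{VV}
-\frac d{ds}\int\mu V_iV_jh=\int\mu\,(V_iV_j\,\cL h+2h\nabla V_i\cdot\nabla V_j).
\end{equation}
Let $\iint$ denote integration over $[s_0,m]\times\R^2$. Taking $h=1$, we get
\begin{equation}\label{sq}
2\iint\mu|\nabla V|^2\le\int\mu|V|^2\Big|_{s=s_0}.
\end{equation}

\begin{proof}[Proof of {\rm (ii)} in Proposition \ref{plane}]
Put $L:=e^{32/\delta}$, and let $k_s$ be the heat kernel. By \eqref{Gam}, $a(s_0)\le\frac14$ where $e^{s_0\Delta}\sigma\ge L$, and $a\le2$ everywhere. Suppose that $\sigma(x)>2L$ and $\Div Z(x)<\frac12$. The latter means $(e^{s_0\Delta}a(s_0))(x)>\frac12$. So the set $\{e^{s_0\Delta}\sigma<L\}$ has measure at least $\frac18$ with respect to $k_{s_0}(x-y)\,dy$, and
\[
\sigma(x)\le16\int k_{s_0}(x-y)\,|\sigma(x)-e^{s_0\Delta}\sigma(y)|\,dy .
\]
Integration in $x$ gives the first inequality in \eqref{pl2}.

For the second, put $H_{ijl}:=\partial_lF_{ij}$. By \eqref{Q}, $|\nabla(Qg)|\lesssim|\nabla g|+|H||g|+|g|^2$. Hence
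\begin{align*}
-\frac d{ds}\int\mu|H|^2&=-2\int\mu|\nabla H|^2+4\delta\int\mu\,(\partial_lH_{ijl}+g_lH_{ijl})\,\partial_j(Qg)_i\\
&\le-2\int\mu|\nabla H|^2+C\delta\int\mu\,(|\nabla H|^2+|\nabla g|^2+|H|^4+|g|^4).
\end{align*}
Since $\mu g=\nabla\mu$ and $F$ is bounded, integration by parts gives
\[
\int\mu|g|^4\lesssim\int\mu|g|^2|\nabla g|,\qquad
\int\mu|H|^4\lesssim\int\mu\,(|g||H|^3+|H|^2|\nabla H|).
\]
Thus $\int\mu(|g|^4+|H|^4)\lesssim\int\mu(|\nabla g|^2+|\nabla H|^2)$. For small $\delta$ we conclude that $-\frac d{ds}\int\mu|H|^2\lesssim\delta\int\mu|\nabla g|^2$. By Jensen's inequality and \eqref{sq} with $V=g$,
\[
\int|\nabla^2Z|^2\sigma\le\int\mu|H|^2\Big|_{s=s_0}\lesssim\delta\int\mu|g|^2\Big|_{s=s_0}\le4\delta\|\nabla\sqrt\sigma\|_{L^2}^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm (iii)} in Proposition \ref{plane}]
Take $\sigma=(\by+t\bh)_\#\nu$, $0\le t\le1$, and denote $\partial_t$ by a dot. Put
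\[
J:=\int k_s(\cdot-\by-t\bh)\,\bh\,d\nu,\qquad
\Sigma:=\int k_s(\cdot-\by-t\bh)\,\bh\otimes\bh\,d\nu,\qquad V:=J/\mu .
\]
Then $\dot\mu=-\Div J$, and $\Sigma\ge\mu V\otimes V$ by the Cauchy--Schwarz inequality. In particular $\int\mu|V|^2\le\|\bh\|^2$, where $\|\bh\|$ is the $L^2(\nu)$-norm. The function $w:=\dot z$ vanishes at $s=m$ and satisfies
\begin{equation}\label{lin}
\cL w=-2\delta(\dot Qg+Q\nabla\dot f),\qquad\dot f=-V\cdot g-\Div V .
\end{equation}
This linear equation gives the Lipschitz dependence in $C_b^k$. To prove \eqref{pl3} we need bounds independent of $s_0$. Put
\[
D:=|\nabla F|^2+\delta\theta|g|^2,\qquad B:=|\nabla V|^2+D|V|^2 .
\]
By \eqref{Q},
\[
|\nabla Q|\lesssim\sqrt{\theta D},\qquad\delta\theta\dot f^2\lesssim B,\qquad\delta|\dot Q||g|\lesssim\sqrt{\delta D}\,(|\nabla w|+\sqrt B).
\]
We test \eqref{lin} against $\mu\xi$, where $\xi$ is a vector field, and integrate the term $\nabla\dot f$ by parts. This gives
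\begin{equation}\label{test}
\int\mu\,\xi\cdot\cL w=2\delta\int\mu\dot f\,\xi\cdot Qg+O\Big(\sqrt\delta\int\mu\,(\sqrt D|\xi|+|\nabla\xi|)(|\nabla w|+\sqrt B)\Big).
\end{equation}
The first term on the right is $O(\int\mu\sqrt{BD}\,|\xi|)$.

\smallskip\noindent
{\bf Step 1.} We claim that
\begin{equation}\label{car}
\iint\mu\,(B+|\nabla w|^2)\lesssim\|\bh\|^2 .
\end{equation}
As in the Bellman function method, we use a bounded weight $\Theta:=|F|^2-C_1\tr F+C_2$. By \eqref{Q}, we can fix $C_1$ so that $(2F-C_1I)_{ij}(Qg)_ig_j\le-\theta|g|^2$. Let $C_3:=\sup_\Gamma|2F-C_1I|$, and fix $C_2$ so that $\Theta\ge16C_3^2+1$ on $\Gamma$. We have
\[
\cL\Theta=-2|\nabla F|^2+(2F-C_1I)_{ij}\cL F_{ij}.
\]
For $h\ge0$, \eqref{LF} and an integration by parts therefore give
\begin{equation}\label{bell}
\begin{split}
\int\mu h\,\cL\Theta&\le\int\mu\,\big\{-2hD+C\delta\theta|g|(|\nabla h|+h|\nabla F|)\big\}\\
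&\le\int\mu\,\big\{-hD+C\sqrt{\delta D}\,|\nabla h|\big\}.
\end{split}
\end{equation}
By \eqref{VV} and \eqref{bell} with $h=|V|^2$,
\[
-\frac d{ds}\int\mu\Theta|V|^2\le\int\mu\,\Big\{-\frac12D|V|^2+C|\nabla V|^2\Big\}.
\]
Together with \eqref{sq}, this yields $\iint\mu B\lesssim\|\bh\|^2$. Next,
\[
-\frac d{ds}\int\mu\Theta|w|^2=\int\mu\,\big\{|w|^2\cL\Theta+2\Theta w\cdot\cL w-2\Theta|\nabla w|^2-2\nabla\Theta\cdot\nabla|w|^2\big\}.
\]
The last term in braces is at most $\frac14D|w|^2+16C_3^2|\nabla w|^2$. We use \eqref{bell} with $h=|w|^2$ and \eqref{test} with $\xi=\Theta w$, and obtain for small $\delta$
\[
-\frac d{ds}\int\mu\Theta|w|^2\le\int\mu\,\Big\{-\frac14D|w|^2-|\nabla w|^2+CB\Big\}.
\]
Since $w(m)=0$, this proves \eqref{car}.

\smallskip\noindent
{\bf Step 2.} By \eqref{test} with $\xi=V$ and the formula for $\dot f$,
\[
-\frac d{ds}\int J\cdot w=\int\mu V\cdot\cL w\ge-2\delta\int\mu(V\cdot g)(V\cdot Qg)-C\sqrt\delta\int\mu(B+|\nabla w|^2).
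\]
By \eqref{VV}, \eqref{LF} and $F+\eta I\ge0$,
\begin{align*}
-\frac d{ds}\int\mu V\cdot(F+\eta I)V&\ge2\delta\int(Qg)_i\,\partial_j(\mu V_iV_j)\\
&\ge2\delta\int\mu(V\cdot g)(V\cdot Qg)-C\sqrt\delta\int\mu B .
\end{align*}
The leading terms cancel in the sum. Integrating in $s$ and using \eqref{car}, we find
\[
\int\{J\cdot w+\mu V\cdot(F+\eta I)V\}\Big|_{s=s_0}\ge-C\sqrt\delta\,\|\bh\|^2 .
\]
Finally, the definition of $Z$ and the inequality $\Sigma\ge\mu V\otimes V$ give
\[
\frac d{dt}\big(\mathbf Z(\by+t\bh),\bh\big)_{L^2(\nu)}=\int\{J\cdot w+F_{ij}\Sigma_{ij}\}\Big|_{s=s_0}\ge-(\eta+C\sqrt\delta)\|\bh\|^2 .
\]
Integration in $t$ gives \eqref{pl3}.
\end{proof}

\section{Virial inequality without symmetry}\label{S5}

For $u\in H^1(\R^d)$ and $\eta>0$, put
\[
\Omega_\eta^0(u):=\{x\colon\|u\|_{L^2(B(x,1))}^2\ge\eta\},\qquad
\Omega_\eta(u):=\{x\colon\dist(x,\Omega^0_\eta(u))\le1/\eta\}.
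\]
We also use the odd gradient field $\zeta_R(x):=x(1+|x|^2/R^2)^{-1/2}$. It satisfies $|\zeta_R|\le R$, $0\le\nabla\zeta_R\le1$ and $|\nabla^2\zeta_R|\lesssim R^{-1}$, and $\nabla\zeta_R\ge\frac13$ on $B(0,R)$.

\begin{proposition}\label{key}
For $0<\eta\le\frac14$ there exists $C_\eta$ with the following property. For every solution $\psi$ of mass $M$ on a compact interval $I$ there is a field $X$, Lipschitz in $t$ with values in $C_b^3$, such that
\begin{gather}
|X|\le C_\eta,\qquad\|\nabla X\|\le1,\qquad\|\nabla X-I\|\le\eta\ \text{ on }\Omega_\eta(\psi(t)),\label{k1}\\
\|D_tX\|_{L^2(\rho)}\le\cV(\psi),\label{k2}\\
A_X'\le4\cK(\psi)+\int_{\R^d\setminus\Omega_\eta(\psi)}G(\psi)+C\eta\Big(1+\|\nabla\psi\|_{L^2}^2+\int G(\psi)\Big)\label{k3}
\end{gather}
for a.e.\ $t$. The constants $C_\eta$ and $C$ do not depend on $\psi$ or on the interval, and $C$ does not depend on $\eta$.
\end{proposition}

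\begin{proof}[Proof of Proposition \ref{key}]
Put $\Lambda:=3\eta^{-2}$. We shall choose $\eta'$ small and $R$ large, then $\epsilon$ small, and finally $s_0$ small. Only $s_0$ depends on $\psi$ and on the interval. The symbol $C_\Lambda$ denotes constants independent of $\eta',R,\epsilon,s_0$.

\smallskip\noindent
{\bf Step 1: Construction.} Let $\pi\colon\R^d\to\R^2$ run over the projections onto the coordinate planes. Apply Proposition \ref{plane} with $\eta'$ in place of $\eta$ and $m=2M/\epsilon$. For a measure $\tilde\rho$ on $\R^d$ of mass $2M$, put
\[
Z^\pi:=Z[\pi_\#\tilde\rho/\epsilon],\qquad
Y[\tilde\rho](y):=\Lambda\sum_\pi\pi^TZ^\pi(\pi y)+\Lambda(\zeta_R*\tilde\rho)(y).
\]
If $d^2\Lambda\eta'\le\eta$, then $\nabla Y\ge-\eta$ and $|\nabla Y|\le C_\Lambda$. Moreover, $|Y|$ is bounded independently of $\tilde\rho$ and $s_0$.

We now use the superposition principle \cite[Theorem 8.2.1]{AGS}, which applies because $\partial_t\rho+\Div(\rho v)=0$ and $\cV(\psi(t))$ is bounded. It provides a measure $\nu$ of mass $2M$ on continuous curves whose evaluation maps $\bx(t)$ satisfy $\bx(t)_\#\nu=\rho(t)$, and such that $\nu$-almost every curve is an absolutely continuous solution of $\dot\bx=v(\bx,t)$. All $\bx(t)$ lie in one affine space modelled on $L^2(\nu)$.

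On that space put $\mathbf Y(\by):=Y[\by_\#\nu]\circ\by$. This map is Lipschitz, and $\mathbf Y+\eta\,\mathrm{id}$ is monotone. For the planar terms this is Proposition \ref{plane} (iii), applied to $\nu/\epsilon$. The convolution term is the gradient of a convex interaction energy, so it is monotone. Hence $\mathrm{id}+\mathbf Y$ is Lipschitz and strongly monotone, and there is a unique $\by(t)$ with
\[
\by(t)+\mathbf Y(\by(t))=\bx(t).
\]
Define
\[
\tilde\rho(t):=\by(t)_\#\nu,\qquad\varphi(\cdot,t):=(\mathrm{id}+Y[\tilde\rho(t)])^{-1},\qquad X(x,t):=x-\varphi(x,t).
\]
The map $\varphi$ is a diffeomorphism of $\R^d$ with $\|\nabla\varphi\|\le2$ and $\|\nabla\varphi^{-1}\|\le C_\Lambda$. We have $\by=\varphi\circ\bx$, $\tilde\rho=\varphi_\#\rho$ and $X=Y[\tilde\rho]\circ\varphi$. In particular $|X|\le C_\eta$.

Let $\Delta\bx$ and $\Delta\by$ be the increments between two times. Then $(\Delta\bx,\Delta\by)\ge\frac12\|\Delta\by\|^2$ in $L^2(\nu)$, which is equivalent to
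\[
\|\Delta\bx-\Delta\by\|\le\|\Delta\bx\|.
\]
So $\by(t)$ is Lipschitz in $t$, and $X$ has the stated regularity. Since $\bx(t)-\by(t)=X(\bx(t),t)$ and $\|\dot\bx\|=\cV(\psi)$, we also get \eqref{k2}. The same argument in $\R^d$ gives $\|\nabla X\|\le1$.

Let $R\ge4/\eta$ and $x\in\Omega_\eta(\psi(t))$. Then $\tilde\rho(B(\varphi(x),R))\ge\eta$. Thus $I+\nabla Y\ge\Lambda\eta/3=1/\eta$ at $\varphi(x)$, and $\|\nabla\varphi(x)\|\le\eta$. This completes the proof of \eqref{k1}.

\smallskip\noindent
{\bf Step 2: Second derivatives.} The formula $\tilde\rho=(\rho\circ\varphi^{-1})\det(I+\nabla Y)$ shows that $\sqrt{\tilde\rho}\in H^1$ and
\[
\|\nabla\sqrt{\tilde\rho}\|_{L^2}\le C_\Lambda\big(\|\nabla\psi\|_{L^2}+\|\nabla^2Y\|_{L^2(\tilde\rho)}\big).
\]
On the other hand, $\|\nabla\sqrt{\pi_\#\tilde\rho}\|_{L^2}\le\|\nabla\sqrt{\tilde\rho}\|_{L^2}$, so \eqref{pl2} gives
\[
\|\nabla^2Y\|_{L^2(\tilde\rho)}\le C_\Lambda\big(\sqrt{\eta'}\,\|\nabla\sqrt{\tilde\rho}\|_{L^2}+R^{-1}\big).
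\]
Also $|\nabla^2X|\le C|\nabla^2Y|\circ\varphi$. We can therefore fix $\eta'$ and $R$ so that
\begin{equation}\label{fish}
\|\nabla\sqrt{\tilde\rho}\|_{L^2}\le C_\Lambda(1+\|\nabla\psi\|_{L^2}),\qquad
\|\nabla^2X\|_{L^2(\rho)}\le\eta(1+\|\nabla\psi\|_{L^2}).
\end{equation}

\smallskip\noindent
{\bf Step 3: The divergence.} Call $x$ good if $\Div Z^\pi(\pi\varphi(x))\ge\frac12$ for every $\pi$. We claim that
\begin{equation}\label{good}
\Div X\ge d-1-C\eta\qquad\text{at good points.}
\end{equation}
Let $S$ be the symmetric part of $I+\nabla Y$ at $\varphi(x)$. Then
\[
S\ge(1-\eta)I+\Lambda\sum_\pi\pi^TS^\pi\pi,
\]
where $S^\pi$, the symmetric part of $\nabla Z^\pi+\eta'I$, is non-negative and has trace at least $\frac12$. Given any two-dimensional subspace of $\R^d$, the Cauchy--Binet formula provides a $\pi$ whose restriction to it has an inverse of norm at most $d$. So the subspace contains a unit vector $\xi$ with $S\xi\cdot\xi\ge\Lambda/(4d^2)$. By the min-max principle, the eigenvalues of $S$ other than the smallest are at least $\Lambda/(4d^2)$. Hence $\tr S^{-1}\le1+C\eta$.

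If $\xi=(I+\nabla Y)\xi'$, then $\xi\cdot\xi'=S\xi'\cdot\xi'$, and the Cauchy--Schwarz inequality gives $\xi\cdot\xi'\le S^{-1}\xi\cdot\xi$. Thus $\Div\varphi\le\tr S^{-1}$, which proves \eqref{good}.

\smallskip\noindent
{\bf Step 4: The remaining points.} Put $\sigma^\pi:=\pi_\#\tilde\rho$ and $L=L(\eta')$. If $x$ is not good, then for some $\pi$ the point $\pi\varphi(x)$ lies in one of the sets
\[
B_1^\pi:=\{\sigma^\pi\le2L\epsilon\},\qquad B_2^\pi:=\{\sigma^\pi>2L\epsilon,\ \Div Z^\pi<\tfrac12\}.
\]
The fibers of $\pi$ have dimension $d-2$, and on them we have the Gagliardo--Nirenberg inequality $\|h\|_{L^{2^*}}^{2^*}\lesssim\|h\|_{L^2}^{4/(d-2)}\|\nabla h\|_{L^2}^2$. Applying it to $\sqrt{\tilde\rho}$ and using \eqref{fish}, we get
\[
\int_{\{\pi\varphi\in B_1^\pi\}}|\psi|^{2^*}\le C_\Lambda\int_{\pi^{-1}B_1^\pi}\tilde\rho^{\,2^*/2}
\le C_\Lambda(L\epsilon)^{\frac2{d-2}}(1+\|\nabla\psi\|_{L^2}^2).
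\]
Note that $G(\psi)\le\eta|\psi|^2+C(\eta)|\psi|^{2^*}$. So we can fix $\epsilon$ such that the integral of $G(\psi)$ over these sets is at most $C\eta(1+\|\nabla\psi\|_{L^2}^2)$.

Next, by \eqref{pl2} and \eqref{fish},
\[
\int_{\{\pi\varphi\in B_2^\pi\}}|\psi|^2=\int_{B_2^\pi}\sigma^\pi\le C_\Lambda\sqrt{s_0}\,(1+\|\nabla\psi\|_{L^2}).
\]
The orbit of $\psi$ over the interval is compact in $H^1$, so $\int_{\{|\psi|>K\}}G(\psi)\to0$ as $K\to\infty$, uniformly in $t$. We can therefore fix $s_0$ such that $\int_{\{\pi\varphi\in B_2^\pi\}}G(\psi)\le\eta$ for all $t$.

We insert these bounds into \eqref{vir}. By \eqref{k1} and \eqref{k2}, the first two terms contribute at most $4\|\nabla\psi\|_{L^2}^2$. The third is controlled by \eqref{fish}. In the fourth we use $\Div X\ge d-d\eta$ on $\Omega_\eta$, the bound \eqref{good} at the other good points, and $\Div X\ge-d$ elsewhere. This gives \eqref{k3}.
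\end{proof}

\section{Analysis away from the ground states}\label{S6}

\subsection{The region $\cK<0$}

\begin{lemma}\label{dec}
Let $E_1<E_*$. There exists $b>0$ such that the following hold for every $\kappa>0$ and every solution $\psi$ of mass $M$ with $\cK(\psi(t))\le-\kappa$ on a compact interval.

\noindent
{\rm (i)} If $\cH(\psi)\le\min\{E_1,e(M)+\kappa/4\}$ and $\eta\le\eta_0(\kappa,E_1)$, then the field of Proposition \ref{key} satisfies
\begin{equation}\label{neg}
A_X'\le-b|\cK(\psi)| .
\end{equation}
{\rm (ii)} If $\psi$ is radial, $\cH(\psi)\le E_W$ and $R\ge R_0(\kappa)$, then \eqref{k2} and \eqref{neg} hold for $X=\zeta_R$.
\end{lemma}

It will matter that $b$ does not depend on $\kappa$.

\begin{proof}[Proof of Lemma \ref{dec}]
(i) Write $u=\psi(t)$, $K=\cK(u)$ and $K':=K+\frac14\int_{\R^d\setminus\Omega_\eta(u)}G(u)$. By \eqref{size}, the error term in \eqref{k3} is at most $C\eta(1+\kappa^{-1})|K|$. So it suffices to prove $K'\le-b|K|$.

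We have $\frac1d\|u\|_{L^{2^*}}^{2^*}\le E_W+|K|/2$, and hence
\[
K'\le-\tfrac12|K|+E_W+C(1+|K|)^{\alpha/2^*}.
\]
This is at most $-|K|/4$ if $|K|\ge K_0$, for some $K_0$ independent of $\kappa$.

Now let $|K|\le K_0$, so that $u$ is bounded in $H^1$. Below, $o(1)$ tends to zero with $\eta$, uniformly in $u$. Put $r(x):=\dist(x,\Omega^0_\eta(u))$. For some integer $0\le k\le1/\eta-1$, the integral of $|u|^2+|\nabla u|^2+|u|^{2^*}$ over $\{k<r<k+1\}$ is $O(\eta)$. Let
\[
u_2:=\min\{1,(r-k)_+\}\,u,\qquad u_1:=u-u_2 .
\]
Since $u_2=0$ on $\Omega_\eta^0(u)$, Lions' lemma gives $\|u_2\|_{L^{p+1}}=o(1)$. Therefore
\begin{equation}\label{split}
\cH(u)=\cH(u_1)+\cH^\ddagger(u_2)+o(1),\qquad\cJ(u)=\cJ(u_1)+J_2+o(1),
\end{equation}
where $J_2:=\frac1d\|u_2\|_{L^{2^*}}^{2^*}$. Since $u_2=u$ outside $\Omega_\eta(u)$, we also have $K'\le K+J_2+o(1)$.

If $\cK(u_1)<0$, then $\cJ(u_1)\ge e(M)$. Thus $J_2\le\kappa/4+|K|/2+o(1)$, and $K'\le-|K|/4+o(1)$.

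If $\cK(u_1)\ge0$, then $\cH(u_1)\ge0$. For small $\eta$, \eqref{split} gives $\cK^\ddagger(u_2)<0$ and $\cH^\ddagger(u_2)<E_*$. Put $y:=J_2/E_W$. By \eqref{sob}, $y>1$ and
\[
E_*>\cH^\ddagger(u_2)\ge\frac{E_W}2\big\{dy^{1-2/d}-(d-2)y\big\}.
\]
The right-hand side decreases for $y>1$, and it equals $E_*$ at $y=(\frac d{d-1})^{d/2}=2E_*/E_W$. Hence $J_2>2E_*$, and
\[
K'\le2\cH(u)-2\cJ(u)+J_2+o(1)\le-2(E_*-E_1)+o(1).
\]
So we may take $b=\min\{\frac18,(E_*-E_1)/K_0\}$.

(ii) This is the argument of Ogawa and Tsutsumi \cite{OT}. The bound \eqref{k2} follows from $\|\nabla\zeta_R\|\le1$. On $B(0,\sqrt R)$ we have $d-\Div\zeta_R\lesssim R^{-1}$. Outside this ball we use the radial bound $|x|^{d-1}|\psi|^2\lesssim\|\nabla\psi\|_{L^2}$ and $\frac2{d-2}\le2$. Then \eqref{vir} and \eqref{size} give $A_X'\le4K+o(1)(1+|K|)$ as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
Put $\mathcal I(t):=\int_0^t|\cK(\psi)|\,dt'$ and apply Lemma \ref{dec} on $[0,t]$. The field may depend on the interval, but its supremum bound does not. So \eqref{size} gives, with constants independent of $t$,
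\[
b\,\mathcal I(t)\le|A_X(0)|+|A_X(t)|\lesssim1+\|\nabla\psi(t)\|_{L^2}\lesssim\mathcal I'(t)^{1/2}.
\]
Since $\mathcal I(t)\ge\kappa t$, this Riccati inequality cannot hold for all $t>0$.
\end{proof}

\begin{remark}
The proof of Proposition \ref{key} applies unchanged to the focusing equation with a single power $1+\frac4{d-1}<p\le2^*-1$, $d\ge3$. For that equation, with energy $E$, the first two terms on the right of \eqref{k3} are at most $8E-c\|\psi\|_{L^{p+1}}^{p+1}$ for some $c>0$. The argument above then shows that every $H^1$-solution with $E<0$ blows up in finite time. These powers lie beyond the range of \cite{LY}.
\end{remark}

\subsection{The region $\cK>0$}

\begin{proof}[Proof of Theorem \ref{scat}]
The bound on $\cJ$ and the conservation laws show that $\psi$ is bounded in $H^1$.

\smallskip\noindent
{\bf Step 1.} We show that $T_{\max}=\infty$ and
\begin{equation}\label{loc}
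\sup_{t_0\ge0}\|\psi\|_{S^1([t_0,t_0+1])}<\infty .
\end{equation}
Let $u=\psi(t_0)$ and let $\epsilon>0$ be small. By the pigeonhole principle there is $R\in[1/\epsilon,R(\epsilon)]$ such that the part of $u$ with frequencies $R\le|\xi|\le R/\epsilon$ has $H^1$-norm at most $\epsilon$. Let $u_1$ be the part of $u$ with $|\xi|\le R$, and $u_2:=u-u_1$. By the H\"older and Sobolev inequalities, $\|u_2\|_{L^{p+1}}+\|u_1u_2\|_{L^{2^*/2}}=o(1)$ as $\epsilon\to0$. So \eqref{split} holds, uniformly in $t_0$.

Fix a small $\epsilon$. Then $\cJ(u_1)<e(M)$, whence $\cK(u_1)\ge0$ and $\cH(u_1)\ge0$. It follows that $\cH^\ddagger(u_2)\le\frac12(\cH(\psi)+E_W)$ and $J_2<E_W$. Consequently,
\[
\|\nabla u_2\|_{L^2}^2=2\cH^\ddagger(u_2)+(d-2)J_2<\|\nabla W\|_{L^2}^2 .
\]
By Theorem \ref{crit} (i), the solution $w$ of the energy-critical equation with $w(t_0)=u_2$ is bounded in $S^1(\R)$, uniformly in $t_0$.

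Put $z:=e^{i(t-t_0)\Delta}u_1$. On $[t_0,t_0+\tau]$, the norms $\|\langle\nabla\rangle z\|_{W_{2+4/d}}$ and $\|z\|_{W_{2^*}}$ tend to zero with $\tau$, by Bernstein's inequality. So does $\|w+z\|_{W_{p+1}}$, by interpolation between $L^2_{t,x}$ and $W_{2^*}$. H\"older's inequality then gives
\[
\big\|F[w+z]-|w|^{\frac4{d-2}}w\big\|_{N^1([t_0,t_0+\tau])}\to0\qquad(\tau\to0),
\]
uniformly in $t_0$. Lemma \ref{pert}, applied to $w+z$, proves the claim.

\smallskip\noindent
{\bf Step 2.} Following \cite{DM}, we show that
\begin{equation}\label{mor}
\frac1T\int_0^T\|\psi(t)\|_{L^q}\,dt\to0\quad(T\to\infty)\qquad\text{for }2<q<2^* .
\end{equation}
Take a smooth $0\le\chi\le1$ with $\chi=1$ on $B(0,1)$ and support in $B(0,2)$. Put $\chi_k:=\chi(2^{-k}\cdot)$, $h:=\frac1n\sum_{k=1}^n\chi_k^2$ and $X:=(xh)*\rho$. The annuli on which the $\chi_k$ vary are disjoint. Hence $\nabla(xh)=hI+O(1/n)$ and $\nabla^2(xh)=O(1/n)$. By \eqref{vir} and the continuity equation,
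\[
A_X'=\iint h(x-y)\Big\{\frac12|v(x)-v(y)|^2\rho(x)+4|\nabla|\psi|(x)|^2-dG(\psi(x))\Big\}\rho(y)\,dx\,dy+O(1/n).
\]
We drop the first term and use the disjointness of the annuli again. With Lemma \ref{var} (iii), this gives
\begin{align*}
A_X'&\ge\frac4n\sum_{k=1}^n\int\cK\big(\chi_k(\cdot-y)|\psi|\big)\rho(y)\,dy-\frac Cn\\
&\ge c\int\|\psi\|_{L^{2^*}(B(y,1))}^{2^*}\,\rho(y)\,dy-\frac Cn
\ \ge\ c'\sup_y\|\psi\|_{L^2(B(y,1/2))}^{2^*+2}-\frac Cn .
\end{align*}
For each $n$, $A_X$ is bounded in time. We average over $[0,T]$ and let $T\to\infty$, then $n\to\infty$. Lions' lemma now gives \eqref{mor}.

\smallskip\noindent
{\bf Step 3.} Put $z_T:=e^{i(t-T)\Delta}\psi(T)$. We show that
\begin{equation}\label{zT}
\liminf_{T\to\infty}\|z_T\|_{W_{2^*}([T,\infty))}=0 .
\end{equation}
Fix $r>2^*$ so close to $2^*$ that $pr'>2$. Then $(2^*-1)r'<2^*$ and $\beta:=d(\frac12-\frac1r)>1$. The H\"older and Sobolev inequalities give, for a small $\vartheta>0$,
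\begin{equation}\label{int}
\|u\|_{W_{2^*}}\lesssim\|u\|_{L_t^\infty L_x^r}^\vartheta\|u\|_{S^1}^{1-\vartheta}.
\end{equation}
Given $\epsilon>0$, we can find $\tau>0$ and arbitrarily large $T$ such that
\[
\|F[\psi]\|_{N^1([T-\tau,T])}\le\epsilon,\qquad
\int_0^{T-\tau}(T-s)^{-\beta}\|F[\psi(s)]\|_{L^{r'}}\,ds\le\epsilon .
\]
Indeed, by \eqref{loc} the $\frac{2(d+2)}{d+4}$-th power of the first quantity has mean $O(\tau)$ with respect to $T$. For fixed $\tau$, the mean of the second tends to zero by \eqref{mor}.

By Duhamel's formula, $z_T$ is the sum of $e^{it\Delta}\psi(0)$ and of the contributions from $[0,T-\tau]$ and $[T-\tau,T]$. On $[T,\infty)$, the first term is small in $W_{2^*}$ for large $T$, and the third is $O(\epsilon)$ in $S^1$. The second equals $z_{T-\tau}-z_0$, so it is bounded in $S^1$. It is $O(\epsilon)$ in $L^\infty_tL^r_x$ by the dispersive estimate. Thus \eqref{int} gives \eqref{zT}.

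\smallskip\noindent
{\bf Step 4.} Let $T\to\infty$ along a sequence realizing \eqref{zT}. All norms are now taken over $[T,\infty)$. By interpolation, $z_T\to0$ in $L^q_{t,x}$ for $2+\frac4d<q\le\frac{2(d+2)}{d-2}$. If $p>1+\frac4d$, then $\|F[z_T]\|_{N^1}\to0$ by \eqref{nl}, and Lemma \ref{pert} finishes the proof.

Let $p=1+\frac4d$, and let $u$ solve the mass-critical equation with $u(T)=\psi(T)$. By Theorem \ref{crit} (ii), $\|u\|_{S^1}\lesssim1$. In view of \eqref{nl} and Lemma \ref{pert}, it suffices to show that $\|u\|_{W_{2^*}}\to0$.

Split $[T,\infty)$ into boundedly many intervals on which $\|u\|_{W_{p+1}}$ is small, and apply \eqref{exo} successively. This gives $\|u\|_{L^q_{t,x}}\lesssim\|z_T\|_{L^q_{t,x}}\to0$ for some $q>2+\frac4d$.

Next, divide $[T,\infty)$ into consecutive intervals $I_1,I_2,\dots$ of length $\tau$, and put $I_0=\emptyset$. For $t\in I_k$ write $u-z_T=u'+u''$, where $u'$ is the part of the Duhamel integral over $I_{k-1}\cup I_k$. The numbers $a_k:=\||u|^{p-1}u\|_{N^1(I_k)}$ are bounded in $\ell^{2(d+2)/(d+4)}$, and $\sup_ka_k\to0$ as $\tau\to0$, uniformly in $T$. So $\|u'\|_{S^1}\lesssim\|a_k\|_{\ell^2}$ is small for small $\tau$. The part $u''$ is bounded in $S^1$, and
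\[
\|u''(t)\|_{L^r}\lesssim\int_{T<s<t-\tau}(t-s)^{-\beta}\|u(s)\|_{L^{pr'}}^p\,ds .
\]
Here $\|u(s)\|_{L^{pr'}}^p\lesssim\|u(s)\|_{L^q}^{\vartheta'}$ for some $\vartheta'\in(0,1)$, by the $H^1$-bound. For fixed $\tau$, H\"older's inequality in $s$ shows that $u''\to0$ in $L^\infty_tL^r_x$. By \eqref{int}, $\|u\|_{W_{2^*}}\to0$.
\end{proof}

\begin{remark}\label{small}
Theorem \ref{crit} (i) is used only in Step 1, where $\|\nabla u_2\|_{L^2}^2\le d\,\cH(\psi)+o(1)$. When $\cH(\psi)$ is small, the small-data theory can replace it.
\end{remark}

\section{Ejection lemma}\label{S7}

\begin{lemma}[Ejection lemma]\label{eject}
Let $\kappa_0\in(0,\kappa_*)$ be sufficiently small and $\mathfrak s\in\{1,-1\}$. Let $\psi_n$ be solutions of mass $M$ on $[t_n,0]$ such that
\[
\cH(\psi_n)\to e(M),\quad\cK(\psi_n(t_n))\to0,\quad|\cK(\psi_n)|\le\kappa_0\ \text{on }[t_n,0],\quad\cK(\psi_n(0))=\mathfrak s\kappa_0 .
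\]
Then, after translations, a subsequence of $\psi_n(0)$ converges in $H^1$ to a function $\phi$ with
\begin{equation}\label{ej}
x\phi\in L^2,\qquad\mathfrak s\int x\cdot j[\phi]\,dx>0 .
\end{equation}
No translations are needed if the $\psi_n$ are radial.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{eject}]
We translate so that the centers of $\psi_n(0)$ are bounded; for radial functions this is automatic. Pass to a subsequence with $\psi_n(0)\rightharpoonup\phi$ in $H^1$. The constants below do not depend on $\kappa_0$, nor on the parameter $\kappa$ introduced next.

\smallskip\noindent
{\bf Step 1.} Let $0<\kappa\ll\kappa_0$, and let $n$ be so large that $|\cH(\psi_n)-e(M)|\le\kappa^2$ and $|\cK(\psi_n(t_n))|<\kappa$. Write $K=\cK(\psi_n(t))$. Let $\tau_n<0$ be the last time at which $|K|=\kappa$, and let $y_n$ be a center of $\psi_n(\tau_n)$. On $[\tau_n,0]$ we have $\mathfrak sK\ge\kappa$, so Lemma \ref{near} applies.

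Fix a smooth field $X_0$ with bounded derivatives, such that $X_0(x)=x$ for $|x|\le1$ and $|X_0(x)|\sim\min\{|x|,1\}$. Put $R:=1/\kappa$ and $X:=RX_0((x-y_n)/R)$. By \eqref{tail},
\[
N_X(\tau_n)^2\lesssim1+\int_1^Rr(\kappa^2+r^{-4})\,dr\lesssim1 .
\]
As long as $N_X(t)\le N_X(\tau_n)+1$, the center of $\psi_n(t)$ stays within a bounded distance of $y_n$. Then \eqref{vir}, \eqref{AN} and Lemma \ref{near} give
\[
|A_X'-4K|\lesssim\|\psi_n\|_{H^1(|x-y_n|>R)}^2\lesssim K^2,\qquad|A_X|+|N_X'|\lesssim|K| .
\]
For small $\kappa_0$ we get $\mathfrak sA_X'\ge3|K|$. Hence $\int_{\tau_n}^t|K|\lesssim\kappa_0$, and $N_X(t)\le N_X(\tau_n)+C\kappa_0$. By continuity, these bounds hold on all of $[\tau_n,0]$. In particular, $|y_n|\lesssim1$, $|\tau_n|\lesssim1/\kappa$, and
\begin{equation}\label{ej2}
\int\min\{|x|,\kappa^{-1}\}^2|\psi_n(0)|^2\lesssim1,\qquad
\mathfrak sA_X(0)\ge3\int_{\tau_n}^0|K|\,dt-C\kappa .
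\end{equation}
Since $\kappa$ is arbitrary, $\psi_n(0)\to\phi$ in $L^2$ and $x\phi\in L^2$.

\smallskip\noindent
{\bf Step 2.} We show that $\psi_n(0)\to\phi$ in $H^1$. Fix $\kappa$ and take a further subsequence with $\tau_n\to\tau$. By Lemma \ref{near} (i), $\psi_n$ is bounded in $S^1(I)$, where $I=[\tau-t_*/2,0]$. Strichartz' estimate without derivatives, applied to differences, shows that $\psi_n$ converges in $C(I;L^2)$. The limit $\psi$ lies in $S^1(I)$ and satisfies Duhamel's formula, so it is the $H^1$-solution with $\psi(0)=\phi$.

The function $\psi(\tau)$ is the weak limit of $\psi_n(\tau_n)\in\cN_\kappa$, and their centers are bounded. By \eqref{close}, its distance from $\cG_M$ tends to zero with $\kappa$. As $\cH(\phi)=\cH(\psi(\tau))$, we conclude that $\cH(\phi)=e(M)$.

The Brezis--Lieb lemma now gives $\cH(\psi_n(0)-\phi)\to0$. The difference $\psi_n(0)-\phi$ tends to zero in $L^{p+1}$, and it is small in $H^1$ by \eqref{close}. Sobolev's inequality therefore shows that it tends to zero in $H^1$.

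\smallskip\noindent
{\bf Step 3.} By continuous dependence, $|K|\ge\kappa_0/2$ on a fixed interval $[-c,0]$ for all large $n$. So the integral of $|K|$ in \eqref{ej2} is at least $c\kappa_0/2$, whatever $\kappa$ is. Let $n\to\infty$ and then $\kappa\to0$, along subsequences. Since $x\phi\in L^2$, we obtain
\[
\mathfrak s\int(x-y)\cdot j[\phi]\,dx>0\qquad\text{for some }y\in\R^d .
\]
A translation by $y$ gives \eqref{ej}. In the radial case $\int j[\phi]=0$, and the translation is unnecessary.
\end{proof}

\section{One-pass theorem}\label{S8}

\begin{proof}[Proof of Theorem \ref{one}]
Let $\kappa_0$ be as in Lemma \ref{eject}. Suppose that for every large $n$ there is a counterexample $\psi_n$ with $\kappa_1=1/n$. We may assume that $t_2=0$ and that the sign $\mathfrak s$ of $\cK(\psi_n(0))$ is constant. By Lemma \ref{eject}, we may also assume that $\psi_n(0)\to\phi$ in $H^1$, where
\[
a_0:=\frac{\mathfrak s}2\int x\cdot j[\phi]\,dx>0,\qquad N_0:=\|x\phi\|_{L^2}+1<\infty .
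\]
Fix $E_1<E_*$, with $E_1>e(M)$ if $e(M)<E_*$. Let $b\le1$ be given by Lemma \ref{dec}, and put
\[
\kappa:=\frac12\min\Big\{\kappa_0,\ \frac{a_0}{C_0N_0},\ \frac b{C_0^2}\Big\}.
\]

We use the following observation. Let $\psi$ be a solution of mass $M$ with $|\cH(\psi)-e(M)|\le\kappa^2$ and $\mathfrak s\cK(\psi)\ge\kappa$ on $[0,T]$. Suppose that a field $X$ satisfies \eqref{k2} on $[0,T]$ and
\begin{equation}\label{boot}
\mathfrak sA_X(0)\ge a_0,\qquad N_X(0)\le N_0,\qquad\mathfrak sA_X'\ge b|\cK(\psi)| .
\end{equation}
Put $\mathcal I:=\int_0^T|\cK(\psi)|\,dt$. Then \eqref{AN} and Lemma \ref{near} (ii) give
\[
a_0+b\mathcal I\le|A_X(T)|\le(N_0+C_0\mathcal I)\,C_0|\cK(\psi(T))| .
\]
Consequently,
\begin{equation}\label{gain}
|\cK(\psi(T))|\ge2\kappa .
\end{equation}

\smallskip\noindent
{\bf Case $\mathfrak s=1$.} Let $\psi$ be the solution with $\psi(0)=\phi$. It has finite variance, so we may take $X=x$. By \eqref{gain} and continuity, $\cK(\psi(t))\ge2\kappa$ throughout the forward lifespan. Thus $\cJ(\psi(t))\le e(M)-\kappa$, and Theorem \ref{scat} gives $\psi\in S^1([0,\infty))$. By Lemma \ref{pert}, $\psi_n\to\psi$ in $S^1([0,\infty))$. For large $n$, therefore, $\psi_n$ scatters and $\cK(\psi_n(t))\ge\kappa$ for all $t\ge0$. This is a contradiction.

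\smallskip\noindent
{\bf Case $\mathfrak s=-1$.} Suppose first that $e(M)<E_*$. Take $\eta$ small and then $n$ large, so that Lemma \ref{dec} (i) applies to $\psi_n$. Let $[0,T]$ be any interval on which $\cK(\psi_n)\le-\kappa$. Take the field of Proposition \ref{key} on $[0,T]$, subtract its value at $(x,t)=(0,0)$, and call the result $X$. Since momentum is conserved, \eqref{neg} remains valid, and so does \eqref{k2}.

Some fixed unit ball carries a positive part of the mass of $\phi$. Hence $B(0,\frac1{2\eta})\subset\Omega_\eta(\psi_n(0))$, and \eqref{k1} gives
\[
|X(x,0)|\le\min\{|x|,2C_\eta\},\qquad|X(x,0)-x|\le\eta|x|\quad\text{for }|x|\le\tfrac1{2\eta}.
\]
It follows that
\begin{gather*}
N_X(0)\le\|x\phi\|_{L^2}+2C_\eta\|\psi_n(0)-\phi\|_{L^2},\\
\Big|A_X(0)-\int x\cdot j[\phi]\Big|\lesssim\eta\|x\phi\|_{L^2}+\|x\phi\|_{L^2(|x|>1/(2\eta))}+C_\eta\|\psi_n(0)-\phi\|_{H^1}.
\end{gather*}
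So \eqref{boot} holds for a choice of $\eta$, and for all large $n$, independently of $T$. If instead $e(M)\ge E_*$, then the $\psi_n$ are radial, and the same argument works with $X=\zeta_R$ for large $R$, by Lemma \ref{dec} (ii).

In both situations, \eqref{gain} and continuity show that $\cK(\psi_n(t))\le-2\kappa$ throughout the forward lifespan. By Theorem \ref{blow}, $\psi_n$ blows up in finite time. This contradiction completes the proof.
\end{proof}

\appendix
\section{Long-time perturbation theory and critical scattering}\label{SA}

The following is a special case of \cite[Lemma E.1]{AIKN}, which is stated there for the whole range \eqref{range}.

\begin{lemma}\label{pert}
For $A,\gamma>0$ there exists $\epsilon>0$ with the following property. Let $t_0\in I$ and $u\in C(I;H^1)$ with $\|u\|_{S^1(I)}\le A$. If a solution $\psi$ to \eqref{NLS} satisfies
\[
\|\psi(t_0)-u(t_0)\|_{H^1}+\|i\partial_tu+\Delta u+F[u]\|_{N^1(I)}\le\epsilon,
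\]
then $\psi$ exists on $I$ and $\|\psi-u\|_{S^1(I)}\le\gamma$.
\end{lemma}

\begin{theorem}\label{crit}
Let $d\ge3$ and $\|u_0\|_{H^1}\le A$. Let $u$ solve $i\partial_tu+\Delta u+|u|^{q-1}u=0$ with $u(0)=u_0$, and let $\gamma>0$. In each of the following cases, $u$ is global and $\|u\|_{S^1(\R)}\le C(A,\gamma)$:

\noindent
{\rm (i)} $q=2^*-1$, $\cH^\ddagger(u_0)\le E_W-\gamma$ and $\|\nabla u_0\|_{L^2}<\|\nabla W\|_{L^2}$;

\noindent
{\rm (ii)} $q=1+\frac4d$ and $\cM(u_0)\le\cM(U)-\gamma$, where $U$ is the mass-critical ground state.
\end{theorem}

Part (i) is due to Kenig and Merle \cite{KM} for radial data with $d\le5$, to Killip and Visan \cite{KV} for $d\ge5$, to Dodson \cite{D2} for $d=4$, and to Su and Zhao \cite{SZ} for $d=3$. Part (ii) is due to Dodson \cite{D1}. These papers bound the $W_{q+1}$-norm. The uniformity of that bound is the usual consequence of the profile decomposition, and the $S^1$-bound then follows from \eqref{nl} and Strichartz' estimate.

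Finally, we used the following non-admissible Strichartz estimate \cite{Fo}. For $q$ sufficiently close to $2+\frac4d$,
\begin{equation}\label{exo}
\Big\|\int_{s<t}e^{i(t-s)\Delta}h(s)\,ds\Big\|_{L^q_{t,x}}\lesssim\|h\|_{L^{\tilde q}_{t,x}},\qquad\frac1{\tilde q}=\frac1q+\frac2{d+2}.
\end{equation}

\end{document}
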